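\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\myparagraph}[1]{\smallskip \noindent {\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Entangled Value of Random XOR Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random XOR game for $k$ players, with $n$ questions per player
and $m$ clauses. When $m/n$ is large, counting the classical strategies
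shows that none of them does much better than guessing. Entangled
strategies have no bound on their dimension, and for $k\ge3$ it was known
only that they cannot win with certainty.

In this paper, we show that entangled (tensor-product) strategies also do
little better than guessing. We prove two results, for every fixed $k$:\\
(i) A {\em random} game has entangled bias at most $C(n/m)^c$ with high
probability, where $C,c>0$ depend only on $k$. This settles, for
tensor-product strategies, a problem raised by Bene Watts, Harrow, Kanwar
and Natarajan.\\
(ii) {\em Every} XOR game has entangled bias at most $C(\beta+\lambda)^c$.
Here $\beta$ is the classical bias, and $\lambda$ measures, in the cut
norm, how far the questions of any $k-1$ players are from being
independent.

As a consequence, discrepancy with respect to such nearly independent
inputs gives lower bounds on multiparty communication complexity in the
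presence of arbitrary shared entanglement.
\end{abstract}

\section{Introduction}

XOR games are among the most basic tests of quantum nonlocality. A referee
picks a {\em clause} $(x_1,\ldots,x_k,s)$ from a known distribution and
sends the question $x_i$ to player $i$. Without communicating, each player
returns a sign, and the players win if the product of their answers is
$s$. If the best winning probability is $(1+b)/2$, then $b$ is called the
{\em bias}. We write $\beta(G)$ for the bias of classical players in a game
$G$, and $\beta^*(G)$ for the bias of players who share an entangled state.

A {\em random game} is obtained by drawing $m$ clauses independently and
uniformly from $[n]^k\times\{\pm1\}$; the referee then picks one of these
clauses uniformly. There are only $2^{kn}$ deterministic strategies, so a
union bound gives $\beta(G)=O(\sqrt{n/m})$ for fixed $k$. For $k=2$ this
also bounds $\beta^*(G)$, by Tsirelson's theorem~\cite{Tsi87}. For $k\ge3$
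the ratio $\beta^*/\beta$ is unbounded~\cite{PWPVJ08,BV13}, and there is no
evident set of entangled strategies over which to take a union bound. Bene
Watts, Harrow, Kanwar and Natarajan~\cite{BHKN19} proved that
$\beta^*(G)<1$ once $m/n$ exceeds a constant. Among their open problems
they single out the gap between this conclusion and the classical one.

\myparagraph{Question:} Fix $k\ge3$. Does the entangled bias of a random
$k$-player XOR game tend to $0$ as $m/n\to\infty$?

\myparagraph{Our Results:} The answer is positive. With probability at
least $1-e^{-n}$, a random game satisfies $\beta^*(G)\le C(n/m)^c$
(Section~\ref{s:random}). In particular, a sufficiently large linear number
of clauses keeps the winning probability below $1/2+\epsilon$, whatever
state the players share.

We derive this from an inequality that holds for all games
(Sections~\ref{s:main} and~\ref{s:general}):
\[ \beta^*(G)\le C\,(\beta(G)+\lambda(G))^c . \]
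Here $\lambda(G)$ is the advantage with which $k-1$ classical players can
distinguish their questions from independent ones by a product of signs.
The constants depend neither on the size of the game nor on the dimension
of the strategy. Both terms on the right are maxima over at most $k2^{kn}$
classical tests, so counting applies again. The inequality also yields an
operator-valued mixing lemma for sparse hypergraphs, and a lower bound
method for communication with entanglement (Section~\ref{s:random}).

Our results concern the standard tensor-product model. The paper
\cite{BHKN19} works mainly with the commuting-operator value, which is at
least as large. We do not bound that value; see Remark~\ref{r:open}.

\myparagraph{Related work:} Ambainis et al.~\cite{ABB12} determined the
entangled bias of dense random two-player games. For more players, the
work following~\cite{BHKN19} concerns the threshold for {\em perfect}
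strategies~\cite{BHZ22,HH25}. The usual source of upper bounds on $\beta^*$
is the noncommutative sum-of-squares hierarchy. On random three-player
games with $m=O(n)$, it needs $\Omega(n\log n/\log\log n)$ levels just to
certify that the bias is less than $1$~\cite{BHKN19}.

Comparisons of $\beta^*$ with $\beta$ that do not depend on the size of the
game were known for restricted states~\cite{PWPVJ08,BBLV09} and for
restricted games. The closest to ours is due to Bannink et
al.~\cite{BBBLL19}, who proved $\beta\ge(\beta^*)^{2^k}$ when all $k$
questions are independent, and a qualitative bound for line games. Their
arguments use repeated Cauchy--Schwarz inequalities, which require many
small configurations of clauses. A sparse random game does not have them.
Bri\"et and Vidick~\cite{BV13} asked for games in which $\beta^*$ stays
bounded away from $0$ while $\beta\to0$. Our inequality shows that, for
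fixed $k$, such games must have $\lambda$ bounded away from $0$.

One of our tools is the recent theorem that the injective norm is
multiplicative on tensors paired with their conjugates~\cite{Conj26}. We
also use the device of pairing a family of operators with its conjugate,
which comes from the work of Haagerup and Pisier (see~\cite{Pis96}).

\section{Preliminaries}

\myparagraph{Notation.}
The letters $C,c$ denote positive constants that depend only on $k$ and may
change from line to line. For $0<y\le1$, we write $x\ge\poly(y)$ for
$x\ge cy^C$. All Hilbert spaces are finite-dimensional. On a space of
dimension $d$ we put $\tau=\tr/d$ and $\|X\|_p=\tau(|X|^p)^{1/p}$. The
symbol $\|\cdot\|$ denotes the operator norm of an operator and the
Euclidean norm of a vector or tensor. For Hermitian $X$, the spectral
projection onto the eigenvalues above $u$ is written $[X>u]$. A bar denotes
entrywise complex conjugation.

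\myparagraph{XOR Games.}
A game $G$ is a finitely supported distribution of $(x_1,\ldots,x_k,s)$,
with $s\in\{\pm1\}$. Questions of probability zero are discarded. A
{\em family} $A$ for player $i$ assigns to each question $x_i$ an operator
$A(x_i)$ on a space $H_i$. It is {\em Hermitian} or {\em contractive} if
all these operators are, and we put $\|A\|_2^2=\E\|A(x_i)\|_2^2$. Then
\[ \beta(G)=\max_{f_i}\Big|\E\, s\prod_i f_i(x_i)\Big|,\qquad
   \beta^*(G)=\sup_{H_i,A_i}\Big\|\E\, s\bigotimes_i A_i(x_i)\Big\|, \]
where the $f_i$ take values in $[-1,1]$ and the $A_i$ are Hermitian and
contractive. Allowing infinite-dimensional $H_i$ does not change the
supremum.

\begin{definition}[Dependence of a Game]
The {\em dependence} of $G$ is
\[ \lambda(G)=\max_{j\in[k]}\ \max_{f_i}\
   \Big|\E\prod_{i\ne j}f_i(x_i)-\prod_{i\ne j}\E f_i(x_i)\Big| , \]
where the $f_i$ take values in $[-1,1]$.
\end{definition}

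By multilinearity, the maxima defining $\beta$ and $\lambda$ are attained
by $\pm1$-valued functions. We use Grothendieck's inequality in the
following form: for a real matrix $(a_{xy})$ and vectors $u_x,v_y$ of norm
at most $1$ in a real Hilbert space,
$\sum a_{xy}\lan u_x,v_y\ran\le2\max\sum a_{xy}f(x)g(y)$, the maximum being
over signs. In particular, $\beta^*\le2\beta$ for two players~\cite{Tsi87}.

\myparagraph{Tensors and Their Norms.}
Let $t\in V_1\otimes\cdots\otimes V_k$, where the $V_i$ are complex Hilbert
spaces. The {\em injective norm} $\|t\|_\inj$ is the maximum of
$|\lan t,f_1\otimes\cdots\otimes f_k\ran|$ over unit vectors $f_i$. The
{\em flattening norm} $\|t\|_\flat$ is the largest norm of the
$(k-1)$-tensor obtained by contracting the last factor of $t$ with a unit
vector. We also put
\[ M(t)=\sup\|(a_1\otimes\cdots\otimes a_k)t\|, \]
where $a_i$ ranges over linear maps from $V_i$ to any Hilbert space with
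$\tr(a_i^*a_i)^2\le1$. Write $t\boxtimes t'$ for the product of two
$k$-tensors, viewed as a $k$-tensor with factors $V_i\otimes V_i'$. Then
\begin{equation}\label{e:M}
 M(t)^2=\|t\boxtimes\bar t\|_\inj .
\end{equation}
Indeed, the right side is the maximum of $|\lan t,(\bigotimes X_i)t\ran|$
subject to $\tr X_i^*X_i\le1$. By the polar decomposition, these $X_i$ are
exactly the products $b_i^*a_i$ of two maps as above.

\begin{theorem}[\cite{Conj26}]\label{t:mult}
For every $k$-tensor $t$ and every $N\ge1$, we have
$M(t^{\boxtimes N})=M(t)^N$.
\end{theorem}

For completeness we prove this in Appendix~\ref{a:mult}. Call a finite list
of operators $(q_u)$ {\em balanced} if $\sum_uq_u^*q_u\le1$ and
$\sum_uq_uq_u^*\le1$.

\begin{corollary}\label{c:op}
Let $t$ be a $k$-tensor and let $(q_{i,u})_u$ be balanced lists. Then the
operator $H=\sum t(u_1,\ldots,u_k)\bigotimes_iq_{i,u_i}$ satisfies
$\|H\|^2\le\|t\|_\inj\|t\|_\flat$.
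\end{corollary}

\begin{proof}
Let $e=\bigotimes e_i$ be a product of unit vectors. The number
$\lan e,(H^*H)^Ne\ran$ is the contraction of
$(\bar t\boxtimes t)^{\boxtimes N}$ with the $k$ vectors
\[ f_i(u_1,\ldots,u_{2N})=
   \lan e_i,\,q_{i,u_1}^*q_{i,u_2}\cdots q_{i,u_{2N-1}}^*q_{i,u_{2N}}e_i\ran . \]
These have norm at most $1$, since the lists are balanced. Summing over a
product basis, and using~\eqref{e:M} and Theorem~\ref{t:mult}, we get
$\|H\|^{2N}\le dM(t)^{2N}$, where $d$ is the total dimension. Hence
$\|H\|\le M(t)$.

Next, if $X_i\ge0$ and $\tr X_i^2\le1$, then
\[ \lan t,(\textstyle\bigotimes_i X_i)t\ran\le
 \|(X_1\otimes\cdots\otimes X_{k-1}\otimes1)t\|\cdot
 \|(1\otimes\cdots\otimes1\otimes X_k)t\| . \]
Expanding in eigenbases of the $X_i$ bounds the first factor by
$\|t\|_\inj$ and the second by $\|t\|_\flat$.
\end{proof}

\section{Games with Nearly Independent Questions}\label{s:main}

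The following is our main theorem.

\begin{theorem}\label{t:main}
For every $k\ge2$ there are constants $C,c>0$ such that every $k$-player
XOR game $G$ satisfies $\beta^*(G)\le C(\beta(G)+\lambda(G))^c$.
\end{theorem}

We first treat the case $\lambda(G)=0$, where the proof is short and gives
a small exponent. For three players, this case includes all games whose
questions are the row, column and symbol of a uniform cell in a Latin
square.

\begin{proposition}\label{p:exact}
Let $k\ge3$, and suppose that every $k-1$ of the questions are independent.
Then $\beta(G)\ge2^{-k}\beta^*(G)^{2k+2}$.
\end{proposition}

\begin{proof}
Let $\pi_i$ be the law of $x_i$, and let $t$ be the tensor of the form
$\E\,s\prod f_i(x_i)$ on the spaces $L^2(\pi_i)$. Since
$x_1,\ldots,x_{k-1}$ are independent, Cauchy--Schwarz gives
$\|t\|_\flat\le1$. Corollary~\ref{c:op}, applied to the lists
$(\sqrt{\pi_i(x)}A_i(x))_x$, shows that $v:=\|t\|_\inj\ge\beta^*(G)^2$.

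Let $f_1,\ldots,f_k$ be unit vectors attaining $v$. Optimality gives
$v|f_i(x_i)|=|\E[s\prod_{l\ne i}f_l(x_l)\mid x_i]|$. Separate one factor
$f_l$ from the others by Cauchy--Schwarz. By independence, the right side
is then at most $1$. Thus the functions $vf_i$ are bounded by $1$ and have
correlation $v^{k+1}$. Splitting them into real and imaginary parts gives
$v^{k+1}\le2^k\beta(G)$.
\end{proof}

This argument fails for sparse games. Functions supported on a single
clause already give $\|t\|_\inj$ of order $n^{k/2}/m$. We will therefore
apply Corollary~\ref{c:op} to tensors built from the strategy instead.

\section{The General Case}\label{s:general}

We prove Theorem~\ref{t:main} by induction on $k$. The case $k=2$ is
Tsirelson's bound, so fix $k\ge3$ and a game $G$.

The plan is as follows. We first filter the shared state so that the
players cannot all agree on a rare event (Subsection~\ref{ss:spread}), and
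show that this remains true for two copies of the state
(Subsection~\ref{ss:two}). We then measure a family $A$ by the moments of
$\E A\otimes\bar A$. The operators that the other players induce on a given
player turn out to have smaller moments than their own operators
(Subsection~\ref{ss:fields}). In a suitably optimized strategy, each
player's operators are nearly a linear function of the induced ones
(Subsection~\ref{ss:stat}). This lets us bound the moments of every order,
one after another, which in finite dimension forces the operators to be
small (Subsection~\ref{ss:end}).

The game enters only through the next lemma.

\begin{lemma}\label{l:eta}
Assume Theorem~\ref{t:main} for $k-1$ players. There is a number
$\eta\le C(\beta(G)+\lambda(G))^c$ such that the following hold for every
$j\in[k]$ and all contractive families $B_i$, $i\ne j$.
\begin{itemize}
\item[(a)] $\|\E\bigotimes_{i\ne j}B_i(x_i)-\bigotimes_{i\ne j}\E B_i(x_i)\|\le\eta$.
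\item[(b)] $\|\E\,sf(x_j)\bigotimes_{i\ne j}B_i(x_i)\|\le\eta$ for every
$f$ with values in $[-1,1]$.
\item[(c)] $\E\,\|\E[u(x_i)\mid x_j]-\E u(x_i)\|\le\eta$ for every $i\ne j$
and every map $u$ into the unit ball of a real Hilbert space.
\end{itemize}
\end{lemma}

\begin{proof}
At the cost of a factor $2^{k-1}$, we may take the $B_i$ to be Hermitian.
For (a), consider the following game for the players $i\ne j$. With
probability $1/2$ the questions are drawn as in $G$ and the sign is $+1$.
Otherwise they are drawn independently from their marginals and the sign is
$-1$. For (b), draw the questions as in $G$, and multiply $s$ by a random
sign of conditional mean $f(x_j)$. Both games have dependence at most
$\lambda(G)$. Their classical biases are at most $\lambda(G)$ and
$\beta(G)$, respectively, so the induction hypothesis applies.

The left side of (c) equals $\E\lan u(x_i),v(x_j)\ran-\lan\E u,\E v\ran$
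for a suitable map $v$ into the unit ball. Since $k\ge3$, Grothendieck's
inequality bounds it by $2\lambda(G)$.
\end{proof}

Fix such an $\eta$. It remains to prove that
$\eta\ge\poly(\beta^*(G))$.

\subsection{Spread Vectors}\label{ss:spread}

Put $\alpha=2/(2k-1)$, so that
\[ 1/k<\alpha<1/(k-1)\le1/2 . \]
For a vector $F\in H_1\otimes\cdots\otimes H_k$, not necessarily of norm
$1$, write
\[ \omega(X_1,\ldots,X_k)=\lan F,(\textstyle\bigotimes_iX_i)F\ran,\qquad
   V(A)=\E\,s\,\omega(A_1(x_1),\ldots,A_k(x_k)). \]

\begin{definition}[Spread Vector]
The vector $F$ is {\em spread} if
\begin{itemize}
\item[(S1)] $\omega(1,\ldots,X,\ldots,1)\le\tau(X)$ for every $X\ge0$, in
each position, and
\item[(S2)] $\omega(E_1,\ldots,E_k)\le\prod_i\tau(E_i)^\alpha$ for all
projections $E_i$.
\end{itemize}
\end{definition}

A spread vector has norm at most $1$. If $X_1,\ldots,X_k$ are contractions
and $i\ne j$, then
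\begin{equation}\label{e:basic}
 |\omega(X_1,\ldots,X_k)|\le\min\Big\{\|X_i\|_1,\ \|X_i\|_2\|X_j\|_2,\
 C\prod_l\|X_l\|_2^{2\alpha}\Big\}.
\end{equation}
The first two bounds follow from (S1) and Cauchy--Schwarz, using the polar
decomposition for the first. For the third, we have
$|\omega((X_l))|^2\le\omega((|X_l^*|))\,\omega((|X_l|))$. Now write
$|X|=\int_0^1[\,|X|>u\,]\,du$, and use (S2), the bound
$\tau[\,|X|>u\,]\le\|X\|_2^2/u^2$, and $2\alpha<1$.

We find a spread vector by maximizing a weighted density. This is an
operator analogue of the familiar way of passing to a spread subfamily of a
set system (see, e.g.,~\cite{ALWZ21}).

\begin{lemma}\label{l:spread}
Suppose that $\beta^*(G)>0$. Then either $\eta\ge\poly(\beta^*(G))$, or
there are a spread vector and Hermitian contractive families with
$V\ge\poly(\beta^*(G))$.
\end{lemma}

\begin{proof}
Choose Hermitian contractive families $A_i$ such that
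$\E\,s\bigotimes A_i(x_i)$ has an eigenvector $\phi$ whose eigenvalue has
modulus $b\ge\beta^*(G)/2$. Choose nonzero projections $P_i$, of ranks
$r_i$, that maximize $\|(\bigotimes P_i)\phi\|^2/\prod r_i^\alpha$. Put
$P=\bigotimes P_i$, and scale $\phi$ so that $\|P\phi\|=1$. Then
\begin{equation}\label{e:max}
 \lan\phi,(\textstyle\bigotimes_i E_i)\phi\ran\le\prod_i(\rank E_i/r_i)^\alpha
\end{equation}
for all projections $E_i$. The eigenvalue equation gives
\begin{equation}\label{e:eigen}
 \big|\E\,s\,\lan P\phi,(\textstyle\bigotimes_i P_iA_i(x_i))\phi\ran\big|=b.
\end{equation}

\myparagraph{Cutting down the spaces.}
Let $0<\delta<1$. Let $P_i'$ project onto the span of the ranges of $P_i$
and $[\,\E A_iP_iA_i>\delta\,]$. Its rank is at most $2r_i/\delta$. In
\eqref{e:eigen}, replace $P_iA_i$ by $P_iA_iP_i'$, one player at a time.
By Cauchy--Schwarz, the error $e_i$ made at player $i$ satisfies
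\[ e_i^2\le\E\,\Big\lan\phi,\Big(D(x_i)\otimes\bigotimes_{l\ne i}E_l(x_l)\Big)\phi\Big\ran,
 \qquad D=(1-P_i')A_iP_iA_i(1-P_i'), \]
where $E_l(x_l)$ is a projection of rank at most $r_l$. Note that
$0\le D(x)\le1$, that $\rank D(x)\le r_i$, and that $\E D\le\delta$.

Fix $j\ne i$. Draw $x_j$, and then draw $\ell$ independent clauses
conditioned on $x_j$. Let $D_1,\ldots,D_\ell$ be the resulting values of
$D$, and put
\[ S=\sum_aD_a,\qquad \nu=\frac1{r_i}\sum_{a\ne a'}\tr(D_aD_{a'}). \]
The nonzero eigenvalues of $S$ are those of the block matrix
$(D_a^{1/2}D_{a'}^{1/2})_{a,a'}$. Its block diagonal part is at most $1$,
and the remaining part has squared Hilbert--Schmidt norm $\nu r_i$. Hence
$[S>2]$ has rank at most $\nu r_i$. Moreover,
$S\le2[S>0]+\ell[S>2]$ and $\rank S\le\ell r_i$.

For $l\ne i,j$, the $\ell$ sampled projections $E_l$ are all dominated by
one projection of rank at most $\ell r_l$. Summing over the samples, and
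using~\eqref{e:max} and concavity, we obtain
\[ \ell e_i^2\le\ell^{(k-2)\alpha}\big(2\ell^\alpha+\ell(\E\nu)^\alpha\big). \]
Equip the Hermitian operators with the inner product $\tr(XY)/r_i$. Each
$D(x)$ has norm at most $1$, and $\E D$ has norm at most $\sqrt\delta$. For
$a\ne a'$, the conditional mean of $\tr(D_aD_{a'})/r_i$ is the squared norm
of $\E[D\mid x_j]$. Lemma~\ref{l:eta}(c) therefore gives
$\E\nu\le\ell^2(\sqrt\delta+\eta)$, and so
\[ e_i^2\le2\ell^{(k-1)\alpha-1}+\ell^{k\alpha}(\sqrt\delta+\eta)^\alpha . \]
Since $(k-1)\alpha<1$, we can choose $\ell$ and then $\delta$, with
$1/\ell,\delta\ge\poly(b)$, such that $\eta\le\sqrt\delta$ implies
$e_i\le b/(2k)$. If $\eta>\sqrt\delta$, the first alternative of the lemma
holds. So assume that the total error is at most $b/2$.

From now on let $H_i$ be the range of $P_i'$. Put $B_i=P_iA_iP_i'$ and
$\phi_1=(\delta/2)(\bigotimes P_i')\phi$. Since $k\alpha\le2$,
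inequality~\eqref{e:max} shows that $\phi_1$ satisfies (S2). In particular,
$\|\phi_1\|\le1$. With this vector, $|V(B)|\ge b_1:=b\delta^2/8$.

\myparagraph{Bounding the marginals.}
Let $\rho_i$ be the density, with respect to $\tau$, of the marginal of
$\phi_1$ on $H_i$. For $\Lambda\ge1$, put $E_i=[\rho_i>\Lambda]$ and
$\phi_2=(\bigotimes(1-E_i))\phi_1$. We have $\tau(E_i)\le1/\Lambda$, so
(S2) gives $\|\phi_1-\phi_2\|\le k\Lambda^{-\alpha/2}$. Choose $\Lambda$ to
make this bound equal to $b_1/4$. Then $|V(B)|\ge b_1/2$ with the vector
$\phi_2$. This vector still satisfies (S2), because compressing a
projection does not increase its rank or norm. Its marginals are at most
$\Lambda\tau$. Hence $F=\phi_2/\sqrt\Lambda$ is spread.

Finally, expand each $B_i$ into its Hermitian real and imaginary parts,
keep the largest of the $2^k$ terms, and change a sign if necessary.
\end{proof}

For the rest of this section, $F$ is a fixed spread vector.

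\subsection{Two Copies of a Spread Vector}\label{ss:two}

Write $F^{(2)}=F\otimes\bar F$, where player $i$ holds
$H_i\otimes\bar H_i$. This vector satisfies (S1). The next lemma gives a
substitute for (S2). Note that a balanced list satisfies
$\|\sum_u q_u\otimes\bar q_u\|\le1$, by Cauchy--Schwarz.

\begin{lemma}\label{l:two}
Let $(q_{i,u})_u$ be balanced lists on $H_i$, and let $0<\mu\le1$. Suppose
that each $Q_i=\sum_uq_{i,u}\otimes\bar q_{i,u}$ is positive semidefinite
and has $\tau(Q_i)\le\mu$. Then, with $c_1=(k\alpha-1)/4$,
\[ \lan F^{(2)},(\textstyle\bigotimes_iQ_i)F^{(2)}\ran\le C\mu^{1+c_1}. \]
\end{lemma}

\begin{proof}
The left side is $\|T\|^2$, where
$T(u_1,\ldots,u_k)=\omega(q_{1,u_1},\ldots,q_{k,u_k})$. Put
$Y_i=(\mathrm{id}\otimes\tau)(Q_i)$, so that $0\le Y_i\le1$ and
$\tau(Y_i)\le\mu$. The other marginal of $Q_i$ is $\bar Y_i$. Let $R_{i,0}$
be the spectral projection of $Y_i$ for $[0,\mu]$, and let $R_{i,a}$ be the
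one for $(2^{a-1}\mu,2^a\mu]$, where
$1\le a\le J:=\lceil\log_2(1/\mu)\rceil$. Then $\tau(R_{i,a})\le2^{1-a}$.

The tensor $T$ is a sum of $(J+1)^{2k}$ tensors $T'$, each defined like $T$
from balanced lists $q'_{i,u}=R_{i,a_i}q_{i,u}R_{i,b_i}$. Fix one of them,
and put $\gamma_i=2^{(a_i+b_i)/2}$ and $\gamma=\max_i\gamma_i$. For any
$X$, let $X'=R_{i,a_i}XR_{i,b_i}$. Cauchy--Schwarz for the positive
functional $\tau(Q_i\,\cdot)$ gives
\begin{equation}\label{e:gram}
\begin{split}
 \sum_u|\tau(X^*q'_{i,u})|^2&=\tau\big(Q_i(X'^*\otimes\overline{X'^*})\big)\\
 &\le\tau(Y_iX'^*X')^{1/2}\,\tau(Y_iX'X'^*)^{1/2}\le\gamma_i\mu\|X\|_2^2 .
\end{split}
\end{equation}
For a unit vector $f$, the operator $q_i'(f)=\sum_uf(u)q'_{i,u}$ is a
contraction, and by duality $\|q_i'(f)\|_2^2\le\gamma_i\mu$. By
\eqref{e:basic},
\begin{equation}\label{e:inj}
 \|T'\|_\inj\le C\prod_i(\gamma_i\mu)^\alpha .
\end{equation}

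To bound the flattening norm, put $X=q'_k(f)$ and
$Z=q'_{2,u_2}\otimes\cdots\otimes q'_{k-1,u_{k-1}}$. By (S1), the
functional $W\mapsto\lan F,(W\otimes Z\otimes X)F\ran$ has norm at most
$\|(1\otimes Z\otimes X)F\|$ with respect to $\|W\|_2$. Sum its squared
modulus over $W=q'_{1,u_1}$ using~\eqref{e:gram}, and then over $Z$ using
$\sum Z^*Z\le1$. The result is at most $\gamma_1\mu\|X\|_2^2$. Thus
\begin{equation}\label{e:flat}
 \|T'\|_\flat\le\gamma\mu .
\end{equation}

Finally, let $F_a=(\bigotimes R_{i,a_i})F$ and
$F_b=(\bigotimes R_{i,b_i})F$, and put $w=\|F_a\|\|F_b\|$. Condition (S2)
gives $w\le C\prod\gamma_i^{-\alpha}$, and (S1) gives $w\le2/\gamma$. Since
\[ \|T'\|^2=\Big\lan F_a,\Big(\sum\overline{T'(u_1,\ldots,u_k)}
   \bigotimes_iq_{i,u_i}\Big)F_b\Big\ran, \]
Corollary~\ref{c:op}, \eqref{e:inj} and~\eqref{e:flat} yield
\[ \|T'\|^4\le(w\|T'\|_\inj)(w\|T'\|_\flat)\le C\mu^{k\alpha+1}. \]
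Hence $\|T\|^2\le C(J+1)^{4k}\mu^{1+2c_1}\le C\mu^{1+c_1}$.
\end{proof}

\subsection{Fields and Their Moments}\label{ss:fields}

For a family $A$ on a space of dimension $d$, and an even integer $p\ge2$,
put
\[ \Phi_A=\E\,A(x)\otimes\overline{A(x)},\qquad N_p(A)=\|\Phi_A\|_p^{1/2}. \]
We need the following elementary facts.
\begin{description}
\item[(N1)] $N_p$ is a seminorm. Indeed, expand
$\|\E A\otimes\bar B\|_p^p$ as an average of products of two traces of
words. Cauchy--Schwarz gives $\|\E A\otimes\bar B\|_p\le N_p(A)N_p(B)$,
and the triangle inequality follows.
\item[(N2)] $N_p(UAU')\le\|U\|\|U'\|N_p(A)$ for fixed operators $U,U'$.
\item[(N3)] $N_p(A)^4\le\|\Phi_A\|^2\le\|\E A^*A\|\,\|\E AA^*\|$.
\item[(N4)] $N_{p+2}(A)\le N_p(A)^{p/(p+2)}$ if $A$ is contractive.
\item[(N5)] $\|A\|_2\le d^{1/p}N_p(A)$. Indeed, $\|A\|_2^2$ is the
expectation of $\Phi_A$ in the maximally entangled state, and
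$\|\Phi_A\|\le d^{2/p}\|\Phi_A\|_p$.
\end{description}

\begin{definition}[Field]
The {\em field} induced on player $j$ by families $(A_i)_{i\ne j}$ is the
family $K$ on $H_j$ such that, for every operator $Y$,
\[ \tau(K(x_j)Y)=
 \E\big[s\,\omega(A_1(x_1),\ldots,Y,\ldots,A_k(x_k))\mid x_j\big], \]
with $Y$ in position $j$.
\end{definition}

The field is multilinear in the $A_i$. If they are Hermitian and
contractive, then by~\eqref{e:basic} so is $K$, and $\|K\|_2\le\|A_i\|_2$
for every $i\ne j$.

\begin{lemma}\label{l:field}
Let $K$ be the field of Hermitian contractive families $(A_i)_{i\ne j}$,
and let $p\ge4$ be even. Put $c_2=c_1/(2k+4)$.
\begin{itemize}
\item[(a)] $N_p(K)^{2p}\le\eta$.
\item[(b)] $N_p(K)^2\le N_p(A_i)^2+\eta$ for every $i\ne j$.
\item[(c)] If $0<\theta\le1$, $\eta\le\theta^4$, and $N_p(A_i)\le\theta$
for all $i\ne j$, then $N_p(K)\le C\theta^{1+c_2}$. The constant $C$ does
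not depend on $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For independent questions $y,y'$ of player $j$, we have
\[ N_p(K)^{2p}\le\tau(\Phi_K^2)=\E\,\tau(K(y)K(y'))^2 . \]
Fix $y'$, and put $Y=K(y')$ and $f(y)=\tau(K(y)Y)\in[-1,1]$. By the
definition of $K$ and Lemma~\ref{l:eta}(b), we have
$\E_yf(y)\tau(K(y)Y)\le\eta$. This proves (a).

Put $g=\|\Phi_K\|_p$. We can write $\Phi_K^{p-1}=\sum_uq_u\otimes\bar q_u$,
where the $q_u$ are the words of length $p-1$ in $K$, each multiplied by
the square root of its probability. By Jensen's inequality,
\begin{align*}
 g^p&=\E\sum_u|\tau(K(x_j)q_u)|^2
   \le\E\sum_u|\omega(A_1(x_1),\ldots,q_u,\ldots,A_k(x_k))|^2\\
 &=\Big\lan F^{(2)},\Big(\Phi_K^{p-1}\otimes\E\bigotimes_{i\ne j}
   \big(A_i(x_i)\otimes\overline{A_i(x_i)}\big)\Big)F^{(2)}\Big\ran .
\end{align*}
By Lemma~\ref{l:eta}(a), the last expectation is within $\eta$ of
$\bigotimes_{i\ne j}\Phi_{A_i}$ in operator norm. The difference does not
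act on player $j$. By (S1), it therefore contributes at most
$\eta\,\tau(|\Phi_K|^{p-1})\le\eta g^{p-1}$. It is essential that this
error is relative, since $g^p$ may be far smaller than $\eta$.

Let $\nu$ be the joint spectral measure, in the vector $F^{(2)}$, of the
commuting Hermitian contractions $\Phi_{A_i}$ (coordinate $z_i$, $i\ne j$)
and $\Phi_K$ (coordinate $z_j$). We have shown that
\begin{equation}\label{e:key}
 g^p\le\int|z_j|^{p-1}\prod_{i\ne j}|z_i|\,d\nu+\eta g^{p-1}.
\end{equation}
By (S1), $\int|z_j|^pd\nu\le g^p$ and $\int|z_i|^pd\nu\le N_p(A_i)^{2p}$.
H\"older's inequality now gives (b).

For (c), put $h=\theta^2$. We may assume that $2h\le1$, and (b) gives
$g\le2h$. Apply Lemma~\ref{l:two} to the operators $\Phi_{A_i}^p$ and
$\Phi_K^p$, whose lists of weighted words are balanced. We obtain
\begin{equation}\label{e:joint}
 \int\prod_{i=1}^k|z_i|^p\,d\nu\le C(2h)^{p(1+c_1)} .
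\end{equation}
Let $\delta=h^{c_1/(k+2)}$, and split the integral in~\eqref{e:key} into
three regions.

Case (i): $|z_i|\le\delta$ for some $i\ne j$. Since $k\ge3$, we can apply
H\"older's inequality with another coordinate. The contribution is at most
$k\delta hg^{p-1}$.

Case (ii): $|z_i|>\delta$ for all $i\ne j$, and $|z_j|\le\delta^2$. This
region has measure at most $(h/\delta)^p$, so it contributes at most
$h^p\delta^{p-2}\le(h\sqrt\delta)^p$.

Case (iii): all remaining points. Here $\prod_i|z_i|\ge\delta^{k+1}$. By
\eqref{e:joint}, this region has measure at most $(Ch\delta)^p$.

Altogether,
\[ g^p\le(k\delta h+\eta)g^{p-1}+(h\sqrt\delta)^p+(Ch\delta)^p . \]
One of the three terms is at least $g^p/3$. As $\eta\le h^2$, in each case
$g\le Ch\sqrt\delta=Ch^{1+c_2}$.
\end{proof}

\subsection{Stationary Strategies}\label{ss:stat}

To use Lemma~\ref{l:field} repeatedly, we must recover the families from
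their fields without losing control of $N_p$. Taking the sign of the field,
as an optimal player would, gives no such control. We use a penalized
optimum instead.

\begin{lemma}\label{l:stat}
Suppose that some Hermitian contractive families have $V\ge\epsilon>0$, and
put $L=2(k/\epsilon)^{2k}$. Then there are Hermitian contractive families
$A_1,\ldots,A_k$, with fields $K_1,\ldots,K_k$, such that
\[ \|A_1\|_2\ge1/L\qquad\text{and}\qquad
   \|A_j-\mathcal L_jK_j\|_2\le L\sqrt\eta\quad\text{for all }j. \]
Here $\mathcal L_jX=\int_0^\infty U_{j,t}XU_{j,t}\,dt$, where the $U_{j,t}$
are Hermitian, do not depend on the question, and satisfy
$\int_0^\infty\|U_{j,t}\|^2dt\le L$.
\end{lemma}

\begin{proof}
Put $b=k/\epsilon\ge1$. Let $\mathcal B_j$ be the convex set of Hermitian
families for player $j$ with $\E A^2\le1$. Let $\mathcal A_j$ be its subset
on which $\|A(x)\|\le b$ for all $x$. Choose $A_j\in\mathcal A_j$ that
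maximize
\[ V(A)-\frac1{2b}\sum_j\|A_j\|_2^2 . \]
The maximum is at least $\epsilon/2$, so $V(A)\ge\epsilon/2$. Since
$V(A)=\E\,\tau(K_jA_j)$, the family $A_j$ is the point of $\mathcal A_j$
nearest to $bK_j$ in the norm $\|\cdot\|_2$.

Fix $j$. Let $K'$ be obtained by truncating the eigenvalues of each
$K_j(x)$ to $[-1,1]$. We claim that
\begin{equation}\label{e:clip}
 \|K_j-K'\|_2^2\le b^{3k}\eta .
\end{equation}
Put $\Pi(x_j)=[\,|K_j(x_j)|>1\,]$, and fix $i\ne j$. Use
$Y=\operatorname{sign}(K_j)\Pi$ in the definition of the field. By
Cauchy--Schwarz, with identity factors omitted,
\[ \E\,\tau(|K_j|\Pi)\le\tfrac12\E\lan F,(\Pi\otimes A_i^2)F\ran+
 \tfrac12\E\Big\lan F,\Big(\Pi\otimes\bigotimes_{l\ne i,j}A_l^2\Big)F\Big\ran . \]
Each expectation on the right involves at most $k-1$ players. By
Lemma~\ref{l:eta}(a), the bounds $\E A_l^2\le1$, and (S1), each is at most
$\E\,\tau(\Pi)+b^{2k}\eta$. So $\E\,\tau((|K_j|-1)\Pi)\le b^{2k}\eta$.
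Since $\|K_j(x)\|\le b^{k-1}$, this proves~\eqref{e:clip}.

Let $A'$ be the point of $\mathcal B_j$ nearest to $bK'$. The convex
constraint $\E A^2\le1$ is strictly feasible, so it has a Lagrange
multiplier $\Lambda_0\ge0$. With $\Lambda=\Lambda_0+1/2$, stationarity
reads $\Lambda A'(x)+A'(x)\Lambda=bK'(x)$. Hence $A'=b\mathcal MK'$, where
\[ \mathcal MX=\int_0^\infty e^{-t\Lambda}Xe^{-t\Lambda}dt,
   \qquad\int_0^\infty\|e^{-t\Lambda}\|^2dt\le1 . \]
In particular $\|A'(x)\|\le b$, so $A'$ is also the point of $\mathcal A_j$
nearest to $bK'$. Nearest-point maps onto convex sets are $1$-Lipschitz,
and therefore $\|A_j-b\mathcal MK_j\|_2\le2b\|K_j-K'\|_2$.

Now divide every family by $b$, which divides every field by $b^{k-1}$, and
take $\mathcal L_j=b^{k-1}\mathcal M$. The error is at most
$2b^{3k/2}\sqrt\eta\le L\sqrt\eta$. By~\eqref{e:basic}, the rescaled
families satisfy $\|A_1\|_2\ge V(A)\ge\epsilon/(2b^k)\ge1/L$.
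\end{proof}

Fix $A_j$, $K_j$ and $L$ as in Lemma~\ref{l:stat}. An error that is small
in $\|\cdot\|_2$ may still dominate a high moment. We deal with this by
discarding a small corner of the space.

\begin{definition}[Good Family]
A family $A$ is {\em $(p,\theta,w)$-good} if there is a projection $R$, not
depending on the question, with $\tau(R)\le w$ and
$N_p(A-RAR)\le\theta$.
\end{definition}

\begin{lemma}\label{l:repair}
Let $\sigma>0$. Suppose that $K_j=B+Z$, where $B$ is Hermitian,
$\|B(x)\|\le2^k$ for all $x$, and $N_p(B)\le\sigma$. Then $A_j$ is
$(p,4L\sigma,w)$-good with $w=C(\|Z\|_2^2+\eta)/\sigma^4$.
\end{lemma}

\begin{proof}
Put $B'=\mathcal L_jB$ and $Z'=A_j-B'$. By (N1) and (N2),
$N_p(B')\le L\sigma$. Also $\|Z'(x)\|\le b:=2^{k+1}L$ and
$\|Z'\|_2^2\le2L^2(\|Z\|_2^2+\eta)$. Let
\[ R=[\,\E Z'^2>(L\sigma)^4/b^2\,]. \]
Markov's inequality gives the required bound on $\tau(R)$. By (N3), both
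$Z'(1-R)$ and $(1-R)Z'$ have $N_p$ at most $L\sigma$. Now apply (N1) and
(N2) to
\[ A_j-RA_jR=B'-RB'R+Z'(1-R)+(1-R)Z'R. \qedhere \]
\end{proof}

\subsection{Bounding All the Moments}\label{ss:end}

Put $\zeta=1/(2k-3)$, so that $(k-1)\alpha/(1-\alpha)=1+\zeta$. Fix an even
$p_0\ge4$, depending only on $k$, with
$(1+c_2)p_0/(p_0+2)\ge1+c_2/2$. Set
\[ \theta=c_0L^{-8/c_2},\qquad\sigma=\theta^{1+c_2/4},\qquad
   w=\theta^{31/\zeta}, \]
where $c_0>0$ is a sufficiently small constant. Then $\theta^2\le\sigma$,
$24kL^2\sigma\le\theta$ and $\theta<1/(2L)$.

\begin{lemma}\label{l:all}
If $\eta\le\min\{w^2,\sigma^{2p_0}\}$, then all the $A_j$ are
$(p,\theta,w)$-good for every even $p\ge p_0$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:field}(a) gives $N_{p_0}(K_j)\le\sigma$, so the case $p=p_0$
follows from Lemma~\ref{l:repair} with $Z=0$. Assume the claim for $p$. We
pass to $p+2$ in two steps. The first improves the moment bound and
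enlarges the corner. The second shrinks the corner again.

\myparagraph{Step 1.}
Write $A_i=A_i'+A_i''$, where $A_i''=R_iA_iR_i$, $\tau(R_i)\le w$ and
$N_p(A_i')\le\theta$. Thus $\|A_i'(x)\|\le2$ and $\|A_i''\|_2^2\le w$. Let
$B$ be the field of $(A_i')_{i\ne j}$. After rescaling by constants,
Lemma~\ref{l:field}(c) and (N4) give
\[ N_{p+2}(B)\le C\theta^{(1+c_2)p/(p+2)}\le C\theta^{1+c_2/2}\le\sigma . \]
The difference $K_j-B$ is a telescoping sum of $k-1$ fields, each with an
argument $A_i''$. So $\|K_j-B\|_2^2\le Cw$. By Lemma~\ref{l:repair}, every
$A_j$ is $(p+2,4L\sigma,w_1)$-good, where $w_1=w\theta^{-9}$.

\myparagraph{Step 2.}
Decompose $A_i=A_i'+A_i''$ again, now using the projections $R_i$ from
Step~1. Let $W$ be the field of $(A_i'')_{i\ne j}$. The difference $K_j-W$
is a telescoping sum of $k-1$ fields, each with one argument $A_i'$ and all
other arguments contractive. By Lemma~\ref{l:field}(b), each of these has
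$N_{p+2}$ at most $4L\sigma+2\sqrt\eta\le6L\sigma$.

For a question $x$ of player $j$, let $\Pi(x)=[\,|W(x)|>\sigma\,]$. Test
$W(x)$ against $\operatorname{sign}(W(x))\Pi(x)$. Every operator in the
resulting expression is a contraction supported, on both sides, on $R_i$ or
on $\Pi(x)$. Hence (S2) gives
\[ \sigma\,\tau(\Pi(x))\le\omega(R_1,\ldots,\Pi(x),\ldots,R_k)
   \le w_1^{(k-1)\alpha}\tau(\Pi(x))^\alpha . \]
It follows that
\[ \|W\Pi\|_2^2\le\max_x\tau(\Pi(x))\le w_1^{1+\zeta}\sigma^{-2}
   \le w^{1+\zeta}\theta^{-22}. \]
The Hermitian family $B=K_j-W\Pi=(K_j-W)+W(1-\Pi)$ has $\|B(x)\|\le2$, and
by (N1) and (N3) it has $N_{p+2}(B)\le6kL\sigma$. Apply
Lemma~\ref{l:repair} once more. The resulting moment bound is
$24kL^2\sigma\le\theta$, and the corner has trace at most
\[ C(w^{1+\zeta}\theta^{-22}+\eta)\theta^{-8}\le C\theta w\le w . \]
None of the constants depends on $p$, so the induction is complete.
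\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:main})]
We may assume that $\beta^*(G)>0$. By Lemma~\ref{l:spread}, either
$\eta\ge\poly(\beta^*(G))$, or Lemma~\ref{l:stat} applies with
$1/L\ge\poly(\beta^*(G))$. In the second case, suppose that
$\eta\le\min\{w^2,\sigma^{2p_0}\}$. Lemma~\ref{l:all} and (N5) give
\[ 1/L\le\|A_1\|_2\le\sqrt w+(\dim H_1)^{1/p}\,\theta \]
for every even $p\ge p_0$. Letting $p\to\infty$, we get $1/L\le2\theta$, a
contradiction. So $\eta\ge\poly(\beta^*(G))$ in both cases. Since
$\eta\le C(\beta(G)+\lambda(G))^c$, the theorem follows.
\end{proof}

\section{Random Games and Other Consequences}\label{s:random}

We can now answer the question from the introduction by counting.

\begin{theorem}\label{t:random}
For every $k\ge2$ there are $C,c>0$ such that, for all $n$ and $m$, a
random $k$-player XOR game with $n$ questions per player and $m$ clauses
satisfies $\beta^*(G)\le C(n/m)^c$ with probability at least $1-e^{-n}$.
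\end{theorem}

\begin{proof}
Put $\epsilon=\sqrt{4kn/m}$. Consider the $2\cdot2^{kn}$ tests
$\prod_if_i(x_i)$ and $s\prod_if_i(x_i)$, where $f_i:[n]\to\{\pm1\}$. By
Hoeffding's inequality, the average of a given test over the $m$ clauses
differs from its uniform mean by more than $\epsilon$ with probability at
most $2e^{-2kn}$. So with probability at least
$1-4\cdot2^{kn}e^{-2kn}\ge1-e^{-n}$, this happens for no test. In that case
$\beta(G)\le\epsilon$. Taking some of the $f_i$ to be constant, we also get
$\lambda(G)\le k\epsilon$. Apply Theorem~\ref{t:main}.
\end{proof}

The same proof applies when the $m$ question tuples are fixed, have
dependence $\lambda$, and only the signs are random. It then gives
$\beta^*(G)\le C(\sqrt{n/m}+\lambda)^c$.

Next, a distribution that looks independent to products of signs also looks
independent to tensor products of operators, however sparse its support is.

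\begin{corollary}
Let $x_1,\ldots,x_k$ be finitely supported random variables such that
$|\E\prod_if_i(x_i)-\prod_i\E f_i(x_i)|\le\epsilon$ for all
$\pm1$-valued $f_i$. Then all contractive families $B_i$ satisfy
\[ \Big\|\E\bigotimes_iB_i(x_i)-\bigotimes_i\E B_i(x_i)\Big\|\le C\epsilon^c. \]
\end{corollary}

\begin{proof}
Add a player with a constant question, take an independent uniform sign,
and apply Lemma~\ref{l:eta}(a) to the resulting $(k+1)$-player game.
\end{proof}

Finally, let $f$ be a partial $\pm1$-valued function of $k$ arguments, and
let $\pi$ be a distribution on its domain. Let $G_{f,\pi}$ be the game with
questions drawn from $\pi$ and $s=f(x_1,\ldots,x_k)$. Up to a factor $2^k$,
its classical bias is the discrepancy of $f$ under $\pi$.

\begin{corollary}
Suppose that $k$ players, each holding one argument, share an arbitrary
entangled state and compute $f$ with error at most $1/3$ by broadcasting
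$r$ bits. Then, for every $\pi$,
\[ r\ge c\log\frac1{\beta(G_{f,\pi})+\lambda(G_{f,\pi})}-C . \]
\end{corollary}

\begin{proof}
We use the standard reduction from protocols to games (see
\cite{BBLV09}). Pad the protocol so that every transcript has $r+1$ bits
and ends with the output. The players guess a common uniform transcript,
and each performs the measurements that it prescribes. A player whose
outcomes disagree with the transcript answers with a fresh random sign.
Otherwise the first player answers with the output, and the others answer
$+1$. The bias is at least $2^{-r-1}/3$. Apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}\label{r:open}
Two questions remain open. First, our exponent $c$ is very small, and we do
not know whether random games satisfy $\beta^*=O(\sqrt{n/m})$, as the
classical bias does. Second, the proof uses finite-dimensional
tensor-product strategies, both in Lemma~\ref{l:spread} and in the limit
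$p\to\infty$. We do not know whether Theorem~\ref{t:random} holds for
commuting-operator strategies.
\end{remark}

\appendix

\section{Proof of the Multiplicativity Theorem}\label{a:mult}

We write $S$ for von Neumann entropy, $I$ for mutual information and $D$
for relative entropy, with natural logarithms. Besides their basic
properties and Uhlmann's theorem, we use two published results.
\begin{description}
\item[Continuity~\cite{AF04}] The conditional entropy $S(A|E)$ is uniformly
continuous in trace norm, with a modulus that depends only on $\dim A$.
\item[Substate theorem~\cite{JRS09}] For every $\epsilon>0$ there is
$C_\epsilon$ such that, for all states $\rho,\sigma$ with
$D(\rho\|\sigma)<\infty$, some state $\rho'$ satisfies
$\tr|\rho-\rho'|\le\epsilon$ and
$\rho'\le e^{C_\epsilon(D(\rho\|\sigma)+1)}\sigma$.
\end{description}
The first step is a version of the conditioning argument
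of~\cite{BRS11,BH13}.

\begin{lemma}\label{l:pin}
For all $d\ge2$ and $\gamma>0$ there is $\delta>0$ such that the following
holds for all large $N$. For every state $\rho$ on $(\C^d)^{\otimes N}$
there are a set $R\subseteq[N]$ with $|R|\ge\delta N$, and a mixture
$\sigma$ of at most $e^{\gamma|R|}$ product states on $R$, such that
$D(\rho_R\|\sigma)\le\gamma|R|$.
\end{lemma}

\begin{proof}
Put $\epsilon=\gamma/3$. Fix an informationally complete measurement on
$\C^d$ with $d^2$ outcomes. A hat over a set of sites means that they have
been measured. There is $L=L(d,\epsilon)$ such that, in every state of a
site $j$ and any system $E$,
\begin{equation}\label{e:ic}
 I(j:E)\le\epsilon+L\,I(\hat j:E).
\end{equation}
Indeed, suppose that $I(\hat j:E)$ is small enough. By Pinsker's inequality
and a linear inverse of the measurement, the state is close to the product
of its marginals, uniformly in $\dim E$. Continuity then gives
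$I(j:E)\le\epsilon$. In all other cases use $I(j:E)\le2\ln d$.

Below, all sites and sets are disjoint and uniformly random. Let
$h(r)=\E\,S(j|R_0)$, where $|R_0|=r<N$. By strong subadditivity $h$ is
nonincreasing, and $|h|\le\ln d$. Fix integers $b\ge L\ln d/\epsilon$ and
$B\ge b$ with $\gamma B\ge2b\ln d$. Put $T=\lceil2\ln d/\epsilon\rceil$.
Among the scales $(2B)^a\lfloor(N-1)/(2B)^T\rfloor$, $0\le a<T$, there is
an $r$ with $h(r)-h(2Br)\le\epsilon$.

Let $|R_0|=r$, and measure $br$ other sites one after another. Their
outcomes have mutual information at most $r\ln d$ with $R_0$. By the chain
rule, there is $z<br$ such that
$\E\,I(\hat j:R_0|\hat Z)\le\epsilon/L$ for $|Z|=z$. Applying~\eqref{e:ic}
for each outcome of $\hat Z$, we get
\[ \E\,S(j|\hat Z)\le\E\,S(j|R_0\hat Z)+2\epsilon\le h(r)+2\epsilon . \]
Now let $R$ be a random set of size $Br$ disjoint from $Z$. Data processing
and the chain rule give $\E\,S(R|\hat Z)\ge\E\,S(R|Z)\ge|R|\,h(2Br)$. So for
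some $R$ and $Z$,
\[ \sum_{j\in R}S(j|\hat Z)-S(R|\hat Z)\le3\epsilon|R| . \]
The left side is the average, over the outcomes of $\hat Z$, of the
relative entropy between the conditional state on $R$ and the product of
its marginals. Let $\sigma$ be the average of these products, and use joint
convexity. There are $d^{2z}\le e^{\gamma|R|}$ outcomes.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:mult})]
Assume that $t\ne0$, and put $M_N=M(t^{\boxtimes N})$. This sequence is
supermultiplicative, so $\kappa=\lim M_N^{1/N}=\sup M_N^{1/N}\le\|t\|$. It
suffices to show that $\kappa\le M(t)$. By~\eqref{e:M}, conjugating some of
the copies of $t$ does not change $M_N$.

Let $u=t^{\boxtimes N}\boxtimes\bar t^{\,\boxtimes N}$. Choose unit vectors
$f_i\in V_i^{\otimes2N}$ that attain $\|u\|_\inj=M_N^2$, and let $\rho_i$
be the marginal of $f_i$ on the first $N$ sites. Fix $\gamma>0$, and apply
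Lemma~\ref{l:pin} to $\bigotimes_i\rho_i$, with sites
$V_1\otimes\cdots\otimes V_k$. Taking marginals, we get a common set $R$ of
size $r\ge\delta N$, and mixtures $\sigma_i=\sum_zp_z\sigma_{i,z}$ of at
most $e^{\gamma r}$ product states, with
$D((\rho_i)_R\|\sigma_i)\le\gamma r$.

By the substate theorem and Uhlmann's theorem, there are unit vectors
$f_i'$ with $\|f_i-f_i'\|\le1/(2k)$ whose marginals on $R$ are at most
$e^{C(\gamma r+1)}\sigma_i$. The form defined by $u$ has norm $M_N^2$, so
\[ |\lan u,\textstyle\bigotimes_if_i'\ran|\ge M_N^2/2 . \]
View $f_i'$ as a matrix $G_i$ whose rows are indexed by the sites in $R$.
Then $G_iG_i^*\le e^{C(\gamma r+1)}\sum_zp_z\sigma_{i,z}$. Hence $G_i$
factors through the block row $(\sqrt{p_z}\,\sigma_{i,z}^{1/2})_z$; that
is,
\[ G_i=e^{C(\gamma r+1)/2}\sum_z\sqrt{p_z}\,\sigma_{i,z}^{1/2}W_{i,z},
   \qquad\|W_{i,z}\|\le1 . \]
Write $u=t^{\boxtimes R}\boxtimes u'$, and expand
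$\lan u,\bigotimes f_i'\ran=\lan t^{\boxtimes R},(\bigotimes G_i)\bar u'\ran$.
Apart from its scalar coefficient, each of the at most $e^{k\gamma r}$
terms is bounded by
\[ \Big\|\Big(\bigotimes_i\sigma_{i,z_i}^{1/4}\Big)t^{\boxtimes R}\Big\|\cdot
   \Big\|\Big(\bigotimes_i\sigma_{i,z_i}^{1/4}W_{i,z_i}\Big)\bar u'\Big\|
   \le M(t)^rM_{2N-r}. \]
Here the first norm factors over the sites, because the $\sigma_{i,z}$ are
product states. Therefore
\[ M_N^2\le2e^{C(\gamma r+1)}M(t)^r\kappa^{2N-r}. \]
Since $M_N^2=\kappa^{2N}e^{-o(N)}$ and $r\ge\delta N$, letting $N\to\infty$
gives $\kappa\le e^{C\gamma}M(t)$. Finally let $\gamma\to0$.
\end{proof}

\end{document}
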